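\documentclass[11pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\sdim}{\mathrm{{}_S dim}}

\begin{document}

\title[A short proof of Conjecture I for unirational groups]{A short proof of Conjecture I for unirational algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lourdeaux and Zidani extended Serre's Conjecture I to unirational algebraic groups over fields $K$ of dimension at most $1$ with $[K:K^p]\leq p$. We give a short proof of their theorem, which also removes the condition on $[K:K^p]$. After an elementary reduction, Kostant's slice cuts out of any torsor a torsor under a solvable unirational group. The proof uses neither permawound groups nor the classification of pseudo-reductive groups, and it does not assume the reductive case.
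\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $K$ and write $p$ for its characteristic exponent. As in \cite{LZ}, the notation $\sdim(K)\leq 1$ means that all finite extensions of $K$ have trivial Brauer group. For perfect fields of this kind, Serre's Conjecture I \cite[\S 2.4]{Ser62}, a theorem of Steinberg \cite{Ste}, asserts that $H^1(K,G)=1$ for every smooth connected linear algebraic $K$-group $G$. Over imperfect fields the assertion fails in general \cite[Ex.~1.1]{LZ}. It holds for reductive groups by Borel and Springer \cite[\S 8.6]{BS}, and Lourdeaux and Zidani proved it for unirational groups when $[K:K^p]\leq p$ \cite[Thm.~7.1]{LZ}. They left open whether this last condition is needed. We give a simpler proof of their theorem, and the condition plays no role in it.

\begin{theoremAlpha}[Thm.~\ref{thm main}]\label{thm A}
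Suppose that $\sdim(K)\leq 1$. If a smooth connected linear algebraic $K$-group $G$ is unirational over $K$, or just over a separable closure of $K$, then $H^1(K,G)=1$.
\end{theoremAlpha}

The proof in \cite{LZ}, the only earlier one known to us, rests on three substantial bodies of work. The unipotent $K$-radical is shown to be unirational by means of Rosengarten's results on permawound groups and on extensions of unirational groups \cite{RosRig, RosExt}. The pseudo-semisimple quotient is then analyzed through the classification in \cite{CGP}, with separate cases in characteristics $2$ and $3$. Finally, the theorem of Steinberg and Borel--Springer is applied.

None of the three is used here, so the reductive case is proved again along the way. Our inputs are the general facts on linear algebraic groups listed in Section~\ref{sec notation}, the structure of commutative affine groups, basic Galois cohomology, and Lang's theorem for finite fields. The central step generalizes the following piece of linear algebra.

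\begin{example}\label{example}
Let $H$ be an endomorphism of $K^n$ with $n$ distinct eigenvalues. Consider the bases in which the matrix of $H$ has ones on the subdiagonal and zeros below it. They are the families $(v,\,P_1(H)v,\dots,P_{n-1}(H)v)$, where $v$ is a cyclic vector and $P_i$ is monic of degree $i$. So they form a torsor under the product of the centralizer of $H$ and the upper unitriangular group.
\end{example}

The proof of Theorem~\ref{thm A} has three parts, which are assembled in Section~\ref{sec main}.

\begin{itemize}
\item Section~\ref{sec solvable}. A commutative unirational group is a quotient of the unit group of a finite algebra. This settles the solvable case.
\item Section~\ref{sec reduction}. We reduce to pseudo-reductive groups whose geometric reductive quotient is adjoint. There is no need to know whether the unipotent $K$-radical is unirational, because its product with a Cartan subgroup is so over a separable closure, and that suffices.
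\item Section~\ref{sec adjoint}. After twisting the group, we find inside every torsor a torsor under a solvable group, defined as in Example~\ref{example}. It has a rational point by Section~\ref{sec solvable}.
\end{itemize}

Several of the ideas are borrowed. The plan of reducing a torsor under a quasi-split group to a maximal torus by means of a slice is Steinberg's \cite{Ste}. The slice we use is Kostant's, and the two steps in the proof of Proposition~\ref{prop slice} adapt his arguments for complex semisimple Lie algebras \cite{Kos78, Kos79}. For Kostant sections of reductive groups under restrictions on the characteristic, see \cite[\S 4]{BC}. The solvable case is in \cite[\S 3]{LZ}; we include a direct proof. The contribution of this note is the reduction of Section~\ref{sec reduction}, together with the observation that, after this reduction, the slice produces a torsor in every characteristic, whether or not the group is reductive.

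As a by-product, we remove the extra hypothesis in characteristics $2$ and $3$ from the quasi-splitness theorem \cite[Thm.~6.3]{LZ}.

\begin{theoremAlpha}[Thm.~\ref{thm quasisplit}]
If $\sdim(K)\leq 1$, then all smooth connected linear algebraic $K$-groups are quasi-split.
\end{theoremAlpha}

\section{Notation, standard facts}\label{sec notation}

\subsection{Conventions}
\begin{itemize}
\item $K_s\subset\Kbar$ are a separable and an algebraic closure of $K$, and $\Gamma\coloneqq\mathrm{Gal}(K_s/K)$.
\item A \emph{$K$-group} is an affine group scheme of finite type over $K$. The letter $G$ always denotes a smooth connected one. Its derived subgroup is $\mathcal{D}(G)$, and $\fg$ is the Lie algebra of $G_{K_s}$.
\item $G$ is \emph{$K_s$-unirational} if there is a dominant rational map $\mathbb{A}^r_{K_s}\dashrightarrow G_{K_s}$. This property passes to quotients and to twisted forms.
\item Cohomology is fppf cohomology, which for smooth groups is Galois cohomology. Twisting by a cocycle $z$ is written ${}_z(-)$. If $z$ has values in $G(K_s)$, then $H^1(K,{}_zG)$ is in bijection with $H^1(K,G)$ \cite[I.5.3]{SerGC}.
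\end{itemize}

\subsection{Maximal tori}\label{tori}
The group $G$ contains a $K$-torus $T$ that remains maximal over $\Kbar$ \cite[Thm.~18.2]{Bor}, and the maximal tori of $G_{K_s}$ are conjugate under $G(K_s)$ \cite[Prop.~A.2.10]{CGP}. We fix $T$ and write $\ft\subset\fg$ for the Lie algebra of $T_{K_s}$. The Cartan subgroup $C\coloneqq Z_G(T)$ is smooth, connected and nilpotent, the normalizer $N\coloneqq N_G(T)$ is smooth, and $W\coloneqq N/C$ is finite \'etale. For any subgroup scheme $M\subset T$, the centralizer $Z_G(M)$ is smooth, with Lie algebra $\fg^M$ over $K_s$ \cite[Prop.~A.8.10]{CGP}.

If $z$ is a cocycle in $G(K_s)$, then ${}_zG$ has a maximal torus defined over $K$, necessarily of the form $gT_{K_s}g^{-1}$ with $g\in G(K_s)$. The cocycle $g^{-1}z_\sigma\sigma(g)$ then normalizes $T$. Thus
\begin{equation}\label{eq N}
H^1(K,N)\to H^1(K,G)\quad\text{is surjective.}
\end{equation}

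\subsection{Roots}\label{roots}
Let $\pi\colon G_{\Kbar}\to\Gbar$ be the quotient by the unipotent radical of $G_{\Kbar}$, and let $\overline{\fg}$ be the Lie algebra of the reductive group $\Gbar$. The map $\pi$ identifies $T_{\Kbar}$ with a maximal torus of $\Gbar$, and $W(K_s)$ with its Weyl group \cite[Prop.~11.20]{Bor}. By \emph{roots} we always mean those of $\Gbar$. They form a $\Gamma$-stable subset $\Phi$ of the geometric character group $X^*(T)$. We fix a basis $\Delta$ of $\Phi$.

The center of $\Gbar$ is the scheme-theoretic intersection of the kernels of the roots. If it is trivial, that is, if $\Gbar$ is \emph{adjoint}, then $\Delta$ is a $\mathbb{Z}$-basis of $X^*(T)$. In that case every root is a primitive vector of $X^*(T)$, being $W$-conjugate to an element of $\Delta$.

\subsection{The open cell}\label{cell}
A cocharacter $\lambda$ of $G_{K_s}$ defines a grading $\fg=\bigoplus_{i\in\mathbb{Z}}\fg_i$ and smooth connected subgroups $U_G(\lambda)$, $U_G(-\lambda)$, $Z_G(\lambda)$ with Lie algebras $\fg_{>0}$, $\fg_{<0}$, $\fg_0$. They are defined over $K$ if $\lambda$ is. We need the following properties \cite[2.1.8--2.1.12]{CGP}.
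\begin{itemize}
\item[(a)] The groups $U_G(\pm\lambda)$ are normalized by $Z_G(\lambda)$. They are split unipotent, hence are affine spaces as varieties.
\item[(b)] The multiplication map $U_G(\lambda)\times U_G(-\lambda)\times Z_G(\lambda)\to G_{K_s}$ is an open immersion. It is an isomorphism if $G$ is solvable. Its image is called the \emph{open cell}.
\item[(c)] The three subgroups are functorial in $(G,\lambda)$, and a surjective homomorphism induces surjections on them. Functoriality for the adjoint representation gives $(\Ad(u)-1)\fg_i\subset\fg_{>i}$ for $u\in U_G(\lambda)$, and symmetrically for $U_G(-\lambda)$.
\end{itemize}

\subsection{Pseudo-reductive groups}
Write $R_{u,K}(G)$ for the largest smooth connected unipotent normal $K$-subgroup of $G$. The group $G$ is \emph{pseudo-reductive} if $R_{u,K}(G)=1$. For any $G$, the quotient $G/R_{u,K}(G)$ is pseudo-reductive and has the same $\Gbar$. We need nothing about these groups beyond the definition.

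\section{The solvable case}\label{sec solvable}

In this section we prove Theorem~\ref{thm A} for solvable groups, beginning with two known lemmas on commutative groups.

\begin{lem}\label{lem H2}
If $\sdim(K)\leq1$, then $H^2(K,A)=0$ for every commutative $K$-group $A$, smooth or not.
\end{lem}

\begin{proof}
Let $S$ be a $K$-torus and $L/K$ a finite Galois extension that splits it. The $\mathrm{Gal}(L/K)$-module $L^\times$ is cohomologically trivial \cite[X.7, Prop.~11]{SerLF}, hence so is $S(L)=X_*(S)\otimes L^\times$ \cite[IX.5, Thm.~9]{SerLF}. So $H^1$ and $H^2$ vanish for tori, as they do for $\GG_a$.

The group $A$ has a finite filtration whose graded pieces are of multiplicative type or are subgroups of $\GG_a$. Each piece other than $\GG_a$ itself is the kernel of a surjection between two tori or between two copies of $\GG_a$ \cite[IV, \S\S 1--3]{DG}. The long exact sequences give the result.
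\end{proof}

The next lemma is usually deduced from Rosenlicht's theory of generalized Jacobians; see \cite{Ach} and \cite[proof of Thm.~1.3]{RosPic}. For affine groups the homomorphism can be written down directly. The norm argument at the end is that of \cite[Lem.~2.1]{Sca}.

\begin{lem}\label{lem units}
Let $A$ be a smooth connected commutative $K$-group that is $K_s$-unirational. Then $A$ is a quotient of the unit group $\Res_{D/K}(\GG_m)$ of a finite commutative $K$-algebra $D$.
\end{lem}

\begin{proof}
We first work over $k\coloneqq K_s$. Embed $A_k$ in $\mathrm{GL}_n$, and let $E\subset \mathrm{M}_n(k)$ be the commutative algebra spanned by $A(k)$. As $A(k)$ is dense, $A_k$ is a closed subgroup of $\Res_{E/k}(\GG_m)$.

Let $\varphi\colon\mathbb{P}^1_k\dashrightarrow A_k$ be a nonconstant rational map with $\varphi(\infty)=1$. Write $\varphi=P/Q$, where $P\in E[x]$ and $Q\in k[x]$ are monic of the same degree. By Cayley--Hamilton, both divide the monic polynomial $m\coloneqq Q\det(P)\in k[x]$ in the ring $E[x]$. So $D_\varphi\coloneqq k[x]/(m)$ acts on the free $E$-modules $E[x]/(P)$ and $E[x]/(Q)$, and we obtain a homomorphism
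\[
\theta_\varphi\colon \Res_{D_\varphi/k}(\GG_m)\to\Res_{E/k}(\GG_m),\qquad
h\mapsto\frac{\det_E\bigl(h\mid E[x]/(P)\bigr)}{\det_E\bigl(h\mid E[x]/(Q)\bigr)}.
\]
It kills scalars, and it sends $v-x$ to $P(v)/Q(v)=\varphi(v)$ for each $v\in\Kbar$ with $m(v)\neq0$. Every unit of $\Kbar[x]/(m)$ is a product of a scalar and such linear factors. Hence the image of $\theta_\varphi$ is a smooth connected subgroup of $A_k$ that contains the image of $\varphi$.

Choose a dominant rational map $\psi\colon\mathbb{A}^r_k\dashrightarrow A_k$. After translations, $\psi$ is defined at $0$ and $\psi(0)=1$. The curves $\varphi(x)=\psi(a/x)$, for $a\in k^r$, have dense union, so the images of the corresponding $\theta_\varphi$ generate $A_k$. For dimension reasons, finitely many of them suffice. Taking the product of their algebras, we get a surjection from a unit group onto $A_k$.

This surjection descends to a surjection $\Res_{D/L}(\GG_m)\to A_L$, for some finite separable extension $L/K$ and some finite $L$-algebra $D$. Apply $\Res_{L/K}$ and compose with the norm $\Res_{L/K}(A_L)\to A$. Both maps are surjective because $L/K$ is separable.
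\end{proof}

\begin{prop}\label{prop solvable}
Suppose that $\sdim(K)\leq1$. If $G$ is solvable and $K_s$-unirational, then $H^1(K,G)=1$.
\end{prop}

\begin{proof}
If $G$ is commutative, Lemma~\ref{lem units} gives an exact sequence
\[
1\to A\to\Res_{D/K}(\GG_m)\to G\to1 .
\]
We have $H^1(K,\Res_{D/K}(\GG_m))=0$ by Hilbert's Theorem~90 and $H^2(K,A)=0$ by Lemma~\ref{lem H2}, so $H^1(K,G)=0$. In general, $\mathcal{D}(G)$ is the image of a power of $G$ under a product of commutator maps, so it is $K_s$-unirational, as is $G/\mathcal{D}(G)$. We conclude by induction on the derived length.
\end{proof}

\section{From unirational groups to the adjoint pseudo-reductive case}\label{sec reduction}

We now reduce Theorem~\ref{thm A} to pseudo-reductive groups with $\Gbar$ adjoint. The tool is the following criterion (compare \cite[Prop.~7.12]{RosRig}), which is easy because we only ask for unirationality over $K_s$.

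\begin{lem}\label{lem Cartan}
The group $G$ is $K_s$-unirational if and only if its Cartan subgroup $C$ is. In that case, every smooth connected subgroup of $G$ containing $C$ is $K_s$-unirational.
\end{lem}

\begin{proof}
Choose a cocharacter $\lambda$ of $T_{K_s}$ that is orthogonal to no nonzero weight of $T$ on $\fg$. Then $Z_G(\lambda)=C_{K_s}$. By \S\ref{cell}(a) and (b), $G_{K_s}$ is birational to the product of $C_{K_s}$ and an affine space. This proves the first assertion. The second follows, since $C$ is also a Cartan subgroup of any such subgroup.
\end{proof}

\begin{prop}\label{prop reduction}
Suppose that $\sdim(K)\leq1$. If there is a $K_s$-unirational group $G$ with $H^1(K,G)\neq1$, then there is one that is pseudo-reductive with $\Gbar$ adjoint.
\end{prop}

\begin{proof}
Call $G$ a \emph{counterexample} if it is $K_s$-unirational and $H^1(K,G)\neq1$.

Let $G$ be a counterexample, and let $A$ be a normal $K$-subgroup that either lies in $T$ or is smooth, connected and unipotent. We claim that $G/A$ is a counterexample. In both cases $AC$ is smooth, connected and solvable, so $H^1(K,AC)=1$ by Lemma~\ref{lem Cartan} and Proposition~\ref{prop solvable}. In the exact sequence of pointed sets
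\[
H^1(K,A)\to H^1(K,G)\to H^1(K,G/A),
\]
the first map factors through $H^1(K,AC)$. So the second map has trivial kernel, which proves the claim.

Now take a counterexample $G$ of minimal dimension. The subgroup scheme $M\coloneqq\bigcap_{a\in\Phi}\ker(a)$ of $T$ is defined over $K$. The smooth connected group $G_0\coloneqq Z_G(M)^0$ contains $C$, so it is $K_s$-unirational. Since $M$ acts trivially on $\overline{\fg}$ and taking $M$-invariants is exact, $\fg^M\otimes\Kbar\to\overline{\fg}$ is onto. Hence $\pi$ maps $(G_0)_{\Kbar}$ onto $\Gbar$, and it induces a surjection on Weyl groups \cite[Prop.~11.20]{Bor}. As $C\subset G_0$, it follows that $N\subset G_0$. By \eqref{eq N}, $G_0$ is a counterexample, so $G_0=G$ by minimality.

Thus $M$ is central in $G$, and we can apply the claim twice. Dividing by $M$ replaces $\Gbar$ with its adjoint group. Dividing the result by its unipotent $K$-radical makes it pseudo-reductive and does not change $\Gbar$.
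\end{proof}

\section{The adjoint pseudo-reductive case}\label{sec adjoint}

This section contains the core of the proof. Pseudo-reductivity enters only through the first lemma. Its conclusions are known \cite[Prop.~1.2.4, Thm.~2.3.10]{CGP}, and one short argument gives both.

\begin{lem}\label{lem weights}
Let $G$ be pseudo-reductive. Then $C$ is commutative. If moreover $\Gbar$ is adjoint, then every nonzero weight of $T$ on $\fg$ belongs to $\Phi$.
\end{lem}

\begin{proof}
Let $S\subset T_{K_s}$ be a subgroup scheme on which no root is trivial, and let $Z$ be the identity component of its centralizer in $G_{K_s}$. We show that $Z$ is commutative. Comparing Lie algebras gives $Z_{\Gbar}(S)^0=T_{\Kbar}$, so $\pi$ kills $\mathcal{D}(Z)$. The conjugates of $\mathcal{D}(Z)$ under $G(K_s)\rtimes\Gamma$ generate a smooth connected normal subgroup defined over $K$. This subgroup is killed by $\pi$, so it is unipotent, hence trivial.

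Taking $S=T_{K_s}$ proves the first assertion. For the second, let $\chi$ be a nonzero character outside $\Phi$. As the roots are primitive, none of them lies in $\mathbb{Z}\chi$, so we may take $S=\ker(\chi)$. Then $T_{K_s}\subset Z$ acts trivially on $\mathrm{Lie}(Z)=\fg^S$. The $\chi$-weight space lies in $\fg^S$, so it is zero.
\end{proof}

The next lemma is the usual obstruction argument for the existence of a quasi-split form; compare \cite[Prop.~6.5]{LZ}.

\begin{lem}\label{lem twist}
Suppose that $\sdim(K)\leq1$, and let $G$ be pseudo-reductive. There is a cocycle $n$ in $N(K_s)$ such that the Galois action on $X^*({}_nT)$ preserves $\Delta$.
\end{lem}

\begin{proof}
For $\sigma\in\Gamma$, let $w_\sigma$ be the unique element of $W(K_s)$ with $w_\sigma\sigma(\Delta)=\Delta$. By uniqueness, $w$ is a cocycle. Since $C$ is commutative, the obstruction to lifting $w$ to a cocycle $n$ in $N(K_s)$ lies in $H^2(K,{}_wC)$ \cite[I.5.6]{SerGC}. This group vanishes by Lemma~\ref{lem H2}.
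\end{proof}

\subsection{The slice}\label{slice}
Let $G$ be pseudo-reductive with $\Gbar$ adjoint. Let $\lambda$ be the cocharacter of $T_{K_s}$ with $\langle a,\lambda\rangle=1$ for all $a\in\Delta$. We grade $\fg$ and $\overline{\fg}$ by $\lambda$, and we set $U\coloneqq U_G(\lambda)$ and $U^-\coloneqq U_G(-\lambda)$. No root is orthogonal to $\lambda$, so $Z_G(\lambda)=C_{K_s}$ by Lemma~\ref{lem weights}.

Call $H\in\ft$ \emph{regular} if $da(H)\neq0$ for all $a\in\Phi$. Call $f\in\fg_{-1}$ \emph{regular} if its image $\overline{f}\in\overline{\fg}$ has a nonzero component in the root space of $-a$ for every $a\in\Delta$. Each $da$ is nonzero because $a$ is primitive, and $\fg_{-1}\otimes\Kbar\to\overline{\fg}_{-1}$ is onto because $\pi$ is smooth. So each of the two conditions excludes only finitely many hyperplanes over $\Kbar$.

\begin{prop}\label{prop slice}
In the setting of \S\ref{slice}, let $H\in\ft$ and $f\in\fg_{-1}$ be regular. Then the set
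\[
\Sigma\coloneqq\{\,g\in G(K_s)\mid \Ad(g)H\in f+\fg_{\geq0}\,\}
\]
is nonempty, and $U(K_s)\times C(K_s)$ acts simply transitively on it by $(u,c)\cdot g=ugc^{-1}$.
\end{prop}

\begin{proof}
The group $C$ fixes $H$, and $U$ preserves $f+\fg_{\geq0}$ by \S\ref{cell}(c). So $\Sigma$ is stable under the action.

\emph{Step 1: the map $y\mapsto\Ad(y)H$ is a bijection from $U^-(K_s)$ to $H+\fg_{<0}$.}
By \S\ref{cell}(c), $U^-$ acts on the affine space $H+\fg_{<0}$. Let $\alpha\colon U^-\to H+\fg_{<0}$ be the orbit map of $H$. Its differential at $1$ is $X\mapsto[X,H]$, which is multiplication by $-da(H)$ on the weight space of $a$. It is bijective by Lemma~\ref{lem weights} and the regularity of $H$. So $\alpha$ is \'etale.

The map $\alpha$ is also equivariant for the actions of $\GG_m$ through $\lambda$. Its image is thus an open $\GG_m$-stable neighborhood of $H$. As $H$ lies in the closure of every $\GG_m$-orbit, $\alpha$ is surjective. Being \'etale, it is surjective on $K_s$-points. Finally, the stabilizer of $H$ in $U^-$ is finite \'etale and normalized by the connected group $\lambda(\GG_m)$. It therefore lies in $U^-\cap Z_G(\lambda)=1$.

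\emph{Step 2: $\Sigma$ is contained in the open cell $UU^-C$.}
This can be checked over $\Kbar$. Let $g\in\Sigma$. By \S\ref{cell}(c), $\pi(U^-C)$ is the Borel subgroup of $\Gbar$ attached to the set $\Phi^-$ of negative roots, and $\pi(U)$ is the unipotent radical of the opposite one. The Bruhat decomposition of $\Gbar$ gives
\[
\pi(g)=\pi(u)\,n_w\,\pi(b),\qquad u\in U(\Kbar),\quad b\in(U^-C)(\Kbar),
\]
where $n_w$ represents an element $w$ of the Weyl group and $n_1=1$. Consider
\[
X\coloneqq\Ad\bigl(\pi(u^{-1}g)\bigr)H=\Ad\bigl(n_w\pi(b)\bigr)H\in\overline{\fg}.
\]
By the first expression, $X\in\overline{f}+\overline{\fg}_{\geq0}$, so $X$ has a nonzero component along each root in $-\Delta$. By the second, its nonzero root components all lie along roots in $w\Phi^-$. Hence $-\Delta\subset w\Phi^-$, which forces $w=1$.

So $u^{-1}gb^{-1}\in\ker(\pi)$. By \S\ref{cell}(b), applied to the solvable group $\ker(\pi)\,T_{\Kbar}$, this kernel lies in $UU^-C$. The open cell is stable under left multiplication by $U$ and right multiplication by the group $U^-C$, so it contains $g$.

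\emph{Conclusion.}
A $K_s$-point of the open cell is uniquely a product $uyc$ of $K_s$-points of $U$, $U^-$ and $C$. It belongs to $\Sigma$ if and only if $y$ does, that is, if and only if
\[
\Ad(y)H\in(H+\fg_{<0})\cap(f+\fg_{\geq0})=\{H+f\}.
\]
By Step~1, exactly one $y$ satisfies this condition. With Step~2, this proves the proposition.
\end{proof}

\begin{thm}\label{thm adjoint}
Suppose that $\sdim(K)\leq1$. If $G$ is $K_s$-unirational and pseudo-reductive with $\Gbar$ adjoint, then $H^1(K,G)=1$.
\end{thm}

\begin{proof}
Over a finite field, $H^1$ is trivial for every smooth connected group \cite{Lan}, so let $K$ be infinite. An inner twist affects neither the hypotheses nor the conclusion. By Lemma~\ref{lem twist}, we may therefore assume that $\Delta$ is $\Gamma$-stable. Then $\lambda$, $U$ and the grading of \S\ref{slice} are defined over $K$.

By \eqref{eq N}, any class in $H^1(K,G)$ is represented by a cocycle $z$ in $N(K_s)$. Since $K$ is infinite, any $K$-form of $\fg_{-1}$ or of $\ft$ contains regular elements. So we can choose a regular $f\in\fg_{-1}$ fixed by $\Gamma$, and a regular $H$ in the Lie algebra of the $K$-torus ${}_zT$. The latter condition means that $\Ad(z_\sigma)\sigma(H)=H$ for all $\sigma\in\Gamma$.

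Let $\Gamma$ act on $G(K_s)$ by $\sigma*g\coloneqq\sigma(g)z_\sigma^{-1}$. We have
\[
\Ad(\sigma*g)H=\Ad(\sigma(g))\,\sigma(H)=\sigma\bigl(\Ad(g)H\bigr),
\]
so this action preserves the set $\Sigma$ of Proposition~\ref{prop slice}. Moreover,
\[
\sigma*(ugc^{-1})=\sigma(u)\,(\sigma*g)\,\bigl(z_\sigma\sigma(c)z_\sigma^{-1}\bigr)^{-1}.
\]
Hence $\Sigma$ is a principal homogeneous space under the $\Gamma$-group $(U\times{}_zC)(K_s)$. The $K$-group $U\times{}_zC$ is solvable, and it is $K_s$-unirational by \S\ref{cell}(a) and Lemma~\ref{lem Cartan}. By Proposition~\ref{prop solvable}, $\Sigma$ has a fixed point $g$. This says that $z_\sigma=g^{-1}\sigma(g)$ for all $\sigma$, so the class of $z$ is trivial.
\end{proof}

\section{Main results}\label{sec main}

It remains to put the pieces together and to deduce quasi-splitness.

\begin{thm}[Conjecture I for unirational groups]\label{thm main}
If $\sdim(K)\leq1$, then $H^1(K,G)=1$ for every $K_s$-unirational smooth connected $K$-group $G$, and in particular for every $K$-unirational one.
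\end{thm}

\begin{proof}
Combine Proposition~\ref{prop reduction} and Theorem~\ref{thm adjoint}.
\end{proof}

\subsection{Quasi-split groups}
For a $K$-cocharacter $\mu$ of $G$, put $P_G(\mu)\coloneqq Z_G(\mu)U_G(\mu)$. The subgroups $R_{u,K}(G)P_G(\mu)$ are called \emph{pseudo-parabolic}, and $G$ is \emph{quasi-split} if one of them is solvable \cite[\S 6.2]{LZ}. We use two further facts. The pseudo-parabolic subgroups of $G$ are the preimages of those of $G/R_{u,K}(G)$ \cite[Prop.~2.2.10]{CGP}, and perfect smooth connected $K$-groups are unirational \cite[Prop.~A.2.11]{CGP}.

\begin{thm}\label{thm quasisplit}
If $\sdim(K)\leq1$, then every smooth connected $K$-group $G$ is quasi-split.
\end{thm}

\begin{proof}
We may assume that $G$ is pseudo-reductive. Let $G'$ be the last term of its derived series. It is perfect, hence unirational, and it is normal in $G$, hence pseudo-reductive.

Apply Lemma~\ref{lem twist} to $G'$. In the twist ${}_nG'$, the sum $\mu$ of the positive coroots is defined over $K$. The group $P_{{}_nG'}(\mu)$ is solvable, since over $\Kbar$ it maps with unipotent kernel to a Borel subgroup of the reductive quotient. By Theorem~\ref{thm main}, ${}_nG'\cong G'$, so we may view $\mu$ as a $K$-cocharacter of $G'$. Then $P_G(\mu)\cap G'=P_{G'}(\mu)$ and $G/G'$ are both solvable, so $P_G(\mu)$ is solvable.
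\end{proof}

\end{document}
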